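\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\begin{document}
\title{Torsion in the coherent cohomology of regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

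\begin{abstract}
Let $X$ be a smooth and proper variety over a complete discretely valued field with algebraically closed residue field of characteristic $p>0$. We bound the torsion in the coherent cohomology of regular models of $X$ by comparing it with the Brauer group of $X$ over tame extensions. If $X$ is a surface with $H^1(X,\cO_X)=H^2(X,\cO_X)=0$ whose geometric Picard group has no $p$-torsion, we prove that the structure sheaf of every regular model has no higher cohomology, and that $X$ has specialization index one. There is no restriction on $p$ or on the ramification. In mixed characteristic and arbitrary dimension, we obtain a bound in degree two for models with strict normal crossings.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a complete discrete valuation ring whose residue field $k$ is algebraically closed, and write $K$ for its field of fractions. Let $X$ be a smooth, proper and geometrically connected $K$-variety, and let $\cX$ be a regular proper model of $X$ over $R$. When $k$ has characteristic zero, it follows from the work of Steenbrink and Koll\'ar \cite{St,Ko} that the $R$-modules $H^i(\cX,\cO_\cX)$ are free. In particular, if $X$ is {\em acyclic}, in the sense that $H^i(X,\cO_X)=0$ for all $i>0$, then so are $\cX$ and its special fiber. A related result of Kesteloot and Nicaise \cite[4.6]{KN} says that acyclic varieties have specialization index one: on every model with strict normal crossings, there is a point where the components of the special fiber have multiplicities with greatest common divisor one. Their theorem also requires residue characteristic zero.

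When $k$ has characteristic $p>0$, the modules $H^i(\cX,\cO_\cX)$ can have torsion, even if $X$ is an acyclic surface. Several partial results are available. In mixed characteristic, Berthelot, Esnault and R\"ulling \cite{BER} proved a vanishing theorem for the Witt vector cohomology of the special fiber, after inverting $p$. The action of correspondences constructed by Chatzistamatiou and R\"ulling \cite{CR} gives information when the diagonal of $X$ has a decomposition over $K$ with denominator prime to $p$. For threefolds there are the vanishing theorems of Bernasconi and Koll\'ar \cite{BK}, which assume $p>5$. To our knowledge, the vanishing of $H^2(\cX,\cO_\cX)$ was open even for regular models of smooth cubic surfaces when $p$ is $2$ or $3$.

More is known if $\cX$ is {\em smooth} over $R$, because the torsion in $H^2(\cX,\cO_\cX)$ is then governed by the Picard scheme. Raynaud \cite{Ra79} proved that $\Pic^\tau_{\cX/R}$ is flat if $K$ has characteristic zero and absolute ramification index $e<p-1$; see \cite{LL} for a prismatic approach. For acyclic surfaces, flatness follows from a count of equations, as in the work of Ekedahl, Hyland and Shepherd-Barron \cite{EHS}.

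In this paper we allow arbitrary degenerations, including wildly ramified ones. Our main result is that, if $X$ is an acyclic surface and its geometric Picard group has no $p$-torsion, then $H^i(\cX,\cO_\cX)=0$ for all $i>0$ and every regular model $\cX$ (Theorem \ref{thm-surf}). This holds for all $p$, in equal and in mixed characteristic, and the condition on the Picard group cannot be omitted. We deduce that the components of the special fiber have geometric genus zero (Corollary \ref{cor-comp}) and that the theorem of Kesteloot and Nicaise is valid for these surfaces (Theorem \ref{thm-index}).

Our second result concerns varieties of any dimension in characteristic zero, again without $p$-torsion in the geometric Picard group. Suppose that $\cX$ has strict normal crossings and that some multiplicity in the special fiber is prime to $p$. We prove that the torsion in $H^2(\cX,\cO_\cX)$ is killed by every element of valuation at least $e/(p-1)$, and that it vanishes if $eN<p-1$ for every multiplicity $N$ (Theorem \ref{thm-bound}). For smooth models, the last statement is a consequence of Raynaud's theorem. Our method gives no information in degrees $i\geq 3$, so that the vanishing problem for acyclic varieties of higher dimension is not settled here.

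The proofs have two steps. A torsion class in $H^2(\cX,\cO_\cX)$ gives rise to families of infinitesimal Brauer classes, whereas the $p$-torsion in the Brauer group of $X$ is finite. A dimension count then bounds the torsion, but with an error term: for surfaces, it only shows that $H^2(\cX,\cO_\cX)$ is killed by a uniformizer. The use of infinitesimal Brauer classes in this context goes back to \cite{AM} and \cite{Ra79}. In the second step we apply the same bound over tame extensions of large degree. The cohomology over all these extensions is computed by finitely many line bundles $\cO_\cX(\lfloor\alpha\cX_k\rfloor)$ on a single model, and the error term disappears. No semi-stable model is needed. The quotients of these line bundles, and the removal of an error term by tame base change, are used for curves by Eriksson, Halle and Nicaise \cite{EHN}.

\subsection*{Notation}
From now on, $k$ has characteristic $p>0$. We fix a uniformizer $\pi$ in $R$ and an algebraic closure $\overline K$ of $K$, and we write $K^s$ for the separable closure. If $K$ has characteristic zero, then $e$ is the valuation of $p$. The length of a module $M$ is denoted by $\ell(M)$, and the kernel of multiplication by $x$ by $M[x]$. Cohomology is taken in the \'etale topology unless stated otherwise, and $\Br(Z)=H^2(Z,\Gm)$.

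The variety $X$ is always smooth, proper and geometrically connected. A {\em model} of $X$ is a proper flat $R$-scheme with generic fiber $X$. An {\em $snc$-model} is a regular model whose special fiber is supported on a divisor with strict normal crossings. We will refer to the following condition, which is preserved by extensions of $K$:
\begin{equation*}\tag{H}
H^1(X,\cO_X)=0\quad\mbox{and}\quad \Pic(X_{\overline K})[p]=0.
\end{equation*}
In characteristic zero, the second equality implies the first.

\section{A few reminders on Picard schemes and Brauer groups}
\subsection{Picard schemes of thickenings}
\sss \label{sss-pic} Let $Z$ be a proper $k$-scheme, not necessarily reduced. Its Picard functor is represented by a group scheme $\Pic_{Z/k}$, locally of finite type, with tangent space $H^1(Z,\cO_Z)$ at the origin \cite[8.2.3 and 8.4.1]{BLR}. Its group of connected components is finitely generated \cite[XIII.5.1]{SGA6}.

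\sss \label{sss-oort} Let $Z\to Z'$ be a closed immersion of proper $k$-schemes, defined by an ideal $\mathcal I$ of square zero. The isomorphism $\mathcal I\cong 1+\mathcal I$ is compatible with base change to any $k$-algebra. It therefore gives an exact sequence of $k$-group schemes
$$H^1(Z,\mathcal I)\to \Pic_{Z'/k}\to \Pic_{Z/k}\to H^2(Z,\mathcal I),$$
where the outer terms are viewed as vector groups; this is Oort's d\'evissage \cite{Oo}. The first arrow is injective on $k$-points if every global unit on $Z$ lifts to $Z'$.

\subsection{Finiteness of the Brauer group}
\sss \label{sss-cartier} On a smooth scheme over $\mathbb F_p$, we have an exact sequence of \'etale sheaves
\begin{equation}\label{eq-cartier}
0\to \Gm\xrightarrow{\ p\ }\Gm\xrightarrow{\mathrm{dlog}} Z^1\xrightarrow{1-C}\Omega^1\to 0,
\end{equation}
where $Z^1$ is the sheaf of closed $1$-forms and $C$ is the Cartier operator \cite[Ch.~0, \S2]{Il}. Thus the corresponding sequence of groups is exact for every strictly henselian local ring that is a filtered colimit of smooth $\mathbb F_p$-algebras. By Popescu's theorem \cite{Po}, every filtered colimit of regular $\mathbb F_p$-algebras is a filtered colimit of smooth ones. In particular, \eqref{eq-cartier} is exact on every regular $\mathbb F_p$-scheme.

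\begin{prop}\label{prop-finite}
Assume that $X$ satisfies {\rm (H)}, and that $K$ has characteristic zero or $X$ is acyclic. If $\cX$ is a regular model of $X$, then $\Pic(\cX)$ is finitely generated and $\Br(\cX)[p]$ is finite.
\end{prop}
\begin{proof}
The scheme $\Pic_{X/K}$ is \'etale, because $H^1(X,\cO_X)=0$. Hence $P=\Pic(X_{K^s})$ is equal to $\Pic(X_{\overline K})$ and finitely generated. The kernel of $\Pic(\cX)\to P$ is generated by the components of $\cX_k$, so that $\Pic(\cX)$ is finitely generated, too.

Since $\cX$ is regular, $\Br(\cX)$ injects into $\Br(X)$. We have $\Br(K)=0$, so the Hochschild--Serre spectral sequence embeds the kernel of $\Br(X)\to \Br(X_{K^s})$ into $H^1(K,P)$. The order of $P_{\mathrm{tors}}$ is prime to $p$. Thus $H^1(K,P)[p]$ injects into $H^1(K,P/P_{\mathrm{tors}})$, which is finite because $P/P_{\mathrm{tors}}$ is a lattice. Moreover, the kernel of $\Br(X_{K^s})\to\Br(X_{\overline K})$ embeds into $H^1_{\mathrm{fppf}}(K^s,\Pic_{X/K})=0$; see \cite[5.2.5]{CTS}. It remains to show that $\Br(X_{\overline K})[p]$ is finite.

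In characteristic zero, this group is a quotient of the finite group $H^2(X_{\overline K},\mu_p)$. Suppose that $K$ has characteristic $p$ and that $X$ is acyclic. Then Frobenius is bijective on the cohomology of $\cO_{X_{\overline K}}$, so that the sheaf of locally exact $1$-forms has no cohomology. It follows that
$$C:H^i(X_{\overline K},Z^1)\to H^i(X_{\overline K},\Omega^1)$$
is bijective for all $i$. The map induced by $1-C$ can therefore be written as $(\varphi-1)\circ C$, with $\varphi$ a $p$-linear endomorphism of a finite-dimensional $\overline K$-vector space. Such a map is surjective, with finite kernel. By \eqref{eq-cartier}, the group $H^1(X_{\overline K},\Gm/p)$ is finite, and it surjects onto $\Br(X_{\overline K})[p]$.
\end{proof}

\section{Rounded divisors and tame base change}
In this section, $\cX$ is an $snc$-model of $X$, with special fiber $\cX_k=\sum_{i\in I}N_iE_i$. We denote by $m$ the least common multiple of the $N_i$, and by $g$ their greatest common divisor.

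\subsection{The line bundles $\cL_\alpha$}
\sss \label{sss-L} For every $\alpha$ in $\Q$ we set
$$\cL_\alpha=\cO_\cX(\lfloor\alpha\cX_k\rfloor),$$
viewed as a sheaf of rational functions. These sheaves increase with $\alpha$, they are constant on each interval $[j/m,(j+1)/m[$ with $j\in\Z$, and $\cL_{\alpha+1}=\pi^{-1}\cL_\alpha$. For $\alpha$ in $(1/m)\Z$, let $D_\alpha$ be the sum of the components $E_i$ such that $\alpha N_i$ is an integer. Then
$$\cJ_\alpha=\cL_\alpha/\cL_{\alpha-1/m}$$
is the restriction of $\cL_\alpha$ to the reduced divisor $D_\alpha$. Up to isomorphism, it only depends on $\alpha$ modulo $\Z$. We have $\cJ_0=\cO_{\cX_{k,\red}}$.

\sss \label{sss-gcd} The integer $g$ divides $\chi(X,\cO_X)$, as observed in \cite{ELW}. Indeed, if $\cX_k=gD$, then $\chi(\cO_D(-jD))$ is both polynomial and periodic in $j$, and thus constant. Summing over $0\leq j<g$ gives $\chi(X,\cO_X)=\chi(\cO_{\cX_k})=g\chi(\cO_D)$. In particular, $g=1$ if $X$ is acyclic.

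The next result is a variant of Raynaud's criterion for cohomological flatness \cite[7.2.1]{Ra70}.

\begin{prop}\label{prop-H1}
If $H^1(X,\cO_X)=0$ and $g$ is prime to $p$, then $H^1(\cX,\cL_\alpha)=0$ for every $\alpha$.
\end{prop}
\begin{proof}
The direct limit of the modules $H^1(\cX,\cL_\alpha)$ is $H^1(X,\cO_X)=0$, so we only need to show that the transition maps are injective. This amounts to the surjectivity of $H^0(\cX,\cL_\alpha)\to H^0(\cX,\cJ_\alpha)$ for all $\alpha$ in $(1/m)\Z$. If $\alpha$ is an integer, the target is one-dimensional and generated by the image of $\pi^{-\alpha}$. We will prove that the target vanishes if $\alpha$ is not an integer.

The divisor $\Delta=m\alpha\cX_k-m\lfloor\alpha\cX_k\rfloor$ is effective, and its prime components are the $E_i$ that do not occur in $D_\alpha$. Since $\cL_\alpha^{\otimes m}\cong\cO_\cX(-\Delta)$, the $m$-th power of a global section $\sigma$ of $\cJ_\alpha$ is a regular function on $D_\alpha$ that vanishes on $D_\alpha\cap\Delta$. This function is locally constant. If $\Delta\neq 0$, then every connected component of $D_\alpha$ meets $\Delta$, because $\cX_k$ is connected. Hence $\sigma=0$.

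Suppose that $\Delta=0$ and $\sigma\neq0$. Then $g\alpha$ is an integer, $\cL_\alpha$ belongs to $\Pic(\cX)[g]$, and $\sigma$ trivializes its restriction to $\cX_{k,\red}$. By Kummer theory and proper base change, restriction gives an isomorphism
$$\Pic(\cX)[g]=H^1(\cX,\mu_g)\to H^1(\cX_{k,\red},\mu_g)=\Pic(\cX_{k,\red})[g].$$
Thus $\alpha\cX_k$ is the divisor of a rational function. This function is invertible on $X$, so it lies in $K^\times$, and $\alpha$ is an integer.
\end{proof}

\subsection{Cohomology over tame extensions}
\sss For a positive integer $d$ prime to $p$, we put $R(d)=R[s]/(s^d-\pi)$ and we denote its fraction field by $K(d)$. Note that the sheaf $s^j\cL_{j/d}$ of rational functions on $X_{K(d)}$ only depends on the class of the integer $j$ modulo $d$.

\begin{prop}\label{prop-tame}
There exists a regular $R(d)$-model $\cY$ of $X_{K(d)}$ such that
$$H^i(\cY,\cO_\cY)=\bigoplus_{j\in\Z/d\Z}s^jH^i(\cX,\cL_{j/d})$$
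for all $i$. For $n\geq0$, multiplication by $s^n$ is given on the summand of index $j$ by the transition map $H^i(\cX,\cL_{j/d})\to H^i(\cX,\cL_{(j+n)/d})$.
\end{prop}
\begin{proof}
Let $\cX(d)$ be the normalization of $\cX\times_RR(d)$. The direct image of its structure sheaf on $\cX$ is the sum of its eigenspaces for the action of $\mu_d$. If $f$ is a non-zero rational function on $\cX$, then $s^jf$ is integral over an open subset of $\cX$ if and only if $\pi^jf^d$ is regular there, that is, if and only if $f$ is a section of $\cL_{j/d}$. The direct image is therefore $\bigoplus_js^j\cL_{j/d}$, and the statement holds with $\cX(d)$ in place of $\cY$.

Endow $\cX$ with the log structure defined by $\cX_k$; it is log regular. Its fine and saturated base change to $R(d)$ is log \'etale over $\cX$, hence log regular and normal \cite[8.2 and 4.1]{Ka}. So the underlying scheme of this base change is $\cX(d)$. A regular proper subdivision of its fan defines a resolution $\rho:\cY\to\cX(d)$ that is an isomorphism on the generic fiber, and $R\rho_*\cO_\cY=\cO_{\cX(d)}$ by \cite[10.4 and 11.3]{Ka}.
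\end{proof}

\section{Infinitesimal Brauer classes}\label{sec-inf}
In this section we assume that $X$ satisfies the hypotheses of Proposition \ref{prop-finite}, and that $\cX$ is a regular model with $H^1(\cX,\cO_\cX)=0$. We denote by $T$ the torsion submodule of $H^2(\cX,\cO_\cX)$.

\subsection{Passage to the formal completion}
\sss \label{sss-trunc} Set $\cX_n=\cX\times_R(R/\pi^n)$ for $n\geq1$. The long exact sequence for multiplication by $\pi^n$ gives
$$H^0(\cX_n,\cO_{\cX_n})=R/\pi^n,\qquad H^1(\cX_n,\cO_{\cX_n})=T[\pi^n],$$
and an injection of $H^2(\cX,\cO_\cX)/\pi^n$ into $H^2(\cX_n,\cO_{\cX_n})$. If $\pi^n$ divides $p$, then $\cX_n$ is a proper $k$-scheme, and \eqref{sss-pic} yields
\begin{equation}\label{eq-tangent}
\dim\Pic_{\cX_n/k}\leq\ell(T[\pi^n]).
\end{equation}

\sss \label{sss-formal} We identify the \'etale sites of the schemes $\cX_n$, and we omit this site from the notation for cohomology. Put $\hO=\varprojlim\cO_{\cX_n}$ and $U_n=1+\pi^n\hO$. Then $\hO^\times/U_n=\cO^\times_{\cX_n}$, and $x\mapsto1+\pi^nx$ defines isomorphisms
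\begin{equation}\label{eq-additive}
\cO_{\cX_j}\cong U_n/U_{n+j}\qquad(1\leq j\leq n).
\end{equation}
On affine objects of the site, the sheaves $U_1/U_n$ have no higher cohomology and their transition maps are surjective on sections. Hence
$$R\Gamma(U_1)=R\varprojlim R\Gamma(U_1/U_n).$$
The same applies to the $\pi$-adic completion of a coherent sheaf on $\cX$. By the theorem on formal functions, such a completion has the same cohomology as the original sheaf.

The proof of the following proposition rests on a continuity property of flat cohomology. Results of this type are known in much greater generality (see for instance \cite{CS}); we give a direct argument in the case that we need.

\begin{prop}\label{prop-formal}
The group $H^2(\hO^\times)[p^n]$ is finite for every $n\geq1$.
\end{prop}
\begin{proof}
It is enough to treat the case $n=1$. Place the complexes below in degrees $0$ and $1$. We claim that
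\begin{equation}\label{eq-cont}
R\Gamma\bigl(\cX,[\Gm\xrightarrow{p}\Gm]\bigr)\to R\Gamma\bigl([\hO^\times\xrightarrow{p}\hO^\times]\bigr)
\end{equation}
is an isomorphism. This will finish the proof: in degree two, the cohomology of the source is an extension of $\Br(\cX)[p]$ by $\Pic(\cX)/p$, which is finite by Proposition \ref{prop-finite}, and the cohomology of the target surjects onto $H^2(\hO^\times)[p]$.

Let $x$ be a geometric point of $\cX_k$. The strict henselization $B$ of $\cX$ at $x$ is the colimit of the rings $A$, where $\Spec A$ runs through the affine \'etale neighbourhoods of $x$. The stalk $B'$ of $\hO$ at $x$ is the colimit of their $\pi$-adic completions $\widehat A$, which are regular rings. Both $B$ and $B'$ are flat over $R$ and henselian along $\pi$, and $B/\pi^j=B'/\pi^j$ for all $j$. In particular, $B'$ is a strictly henselian local ring.

{\em Case 1}. Suppose that $K$ has characteristic zero, and take $j>e$. We can write
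$$(1+\pi^jy)^p=1+p\pi^j(y+\pi f(y))$$
with $f\in R[y]$. By Hensel's lemma, the $p$-th power map is a bijection from $1+\pi^jB$ to $1+\pi^{j+e}B$, and likewise for $B'$. So the stalks at $x$ of both complexes are quasi-isomorphic to $(B/\pi^j)^\times\to(B/\pi^{j+e})^\times$. The cohomology sheaves of the first complex are killed by $p$, and the claim follows from the proper base change theorem.

{\em Case 2}. Suppose that $K$ has characteristic $p$. Then $R\cong k[[\pi]]$ and the Frobenius morphism $F$ of $\cX$ is finite. Taking differentials over $\mathbb F_p$, we find that $\Omega^1_\cX$ and $F_*Z^1_\cX$ are coherent. We have $\widehat A=A\otimes_{A^p}(\widehat A)^p$, and $(\widehat A)^p$ is the $\pi^p$-adic completion of $A^p$. Thus $\Omega^1_{\widehat A}$ and $Z^1_{\widehat A}$ are the completions of $\Omega^1_A$ and $Z^1_A$. Applying \eqref{sss-cartier} to $\cX$ and to the rings $B'$, we can identify \eqref{eq-cont}, up to a shift, with the completion map
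$$R\Gamma\bigl(\cX,[Z^1\xrightarrow{1-C}\Omega^1]\bigr)\to R\Gamma\bigl([\widehat{Z^1}\xrightarrow{1-C}\widehat{\Omega^1}]\bigr).$$
By \eqref{sss-formal}, completion induces an isomorphism on the cohomology of each of the two terms.
\end{proof}

\subsection{The case of surfaces}
\sss Assume that $X$ is an acyclic surface. Coherent sheaves on $\cX$ have no cohomology in degrees larger than two. Hence $T=H^2(\cX,\cO_\cX)$ and $H^2(\cO_{\cX_n})=T/\pi^nT$ for all $n$.

\begin{lemma}\label{lemm-U}
The group $H^2(U_1)$ is killed by a power of $p$, and it surjects onto $H^2(U_1/U_n)$ for every $n\geq1$.
\end{lemma}
\begin{proof}
The transition maps between the groups $H^2(U_1/U_n)$ are surjective, because $H^3(\cO_{\cX_1})=0$. Choose $c\geq0$ such that $\pi^cT=0$, and let $n\geq2c+1$. By \eqref{eq-additive}, we can identify
\begin{equation}\label{eq-zero}
H^2(U_n/U_{n+1})\to H^2(U_{n-c}/U_{n+1})
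\end{equation}
with the map $\pi^c:T/\pi T\to T/\pi^{c+1}T$, which is zero.

This has two consequences. First, the map $H^2(U_n/U_{n+1})\to H^2(U_1/U_{n+1})$ is zero, so that $H^2(U_1/U_{n+1})\to H^2(U_1/U_n)$ is bijective. Second, for every class in $H^1(U_1/U_n)$, its image in $H^1(U_1/U_{n-c})$ lifts to $H^1(U_1/U_{n+1})$, since the obstruction lies in the image of \eqref{eq-zero}. Thus the groups $H^1(U_1/U_n)$ satisfy the Mittag-Leffler condition. Now \eqref{sss-formal} shows that $H^2(U_1)=H^2(U_1/U_n)$ for $n\geq2c+1$. The sheaf $U_1/U_n$ is killed by $p^{n-1}$, and the result follows.
\end{proof}

\begin{prop}\label{prop-surf}
If $X$ is an acyclic surface and $p\in\pi^4R$, then $\pi T=0$.
\end{prop}
\begin{proof}
Set $h=\ell(T[\pi])=\ell(T/\pi T)$. This is the dimension of both $H^1(\cO_{\cX_1})$ and $H^2(\cO_{\cX_1})$. For $1\leq n\leq3$, we have by \eqref{sss-oort} an exact sequence of $k$-group schemes
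\begin{equation}\label{eq-devissage}
H^1(\cO_{\cX_1})\to\Pic_{\cX_{n+1}/k}\to\Pic_{\cX_n/k}\xrightarrow{o_n}H^2(\cO_{\cX_1}).
\end{equation}
On $k$-points, the cokernel of $o_n$ is isomorphic to the image of $H^2(U_n/U_{n+1})$ in $H^2(\cO^\times_{\cX_{n+1}})$. This is contained in the image of $H^2(U_1/U_{n+1})$, and thus in the image of $H^2(U_1)$, by Lemma \ref{lemm-U}. The same lemma and Proposition \ref{prop-formal} show that $H^2(U_1)$ has finite image already in $H^2(\hO^\times)$. So the cokernel of $o_n$ is finite.

The component group of $\Pic_{\cX_n/k}$ is finitely generated, and $H^2(\cO_{\cX_1})$ is killed by $p$. Hence the image of $\Pic^0_{\cX_n/k}$ under $o_n$ is a closed subgroup of finite index in a vector group, and must be the whole group. Counting dimensions in \eqref{eq-devissage}, we find
$$\dim\Pic_{\cX_{n+1}/k}\leq h+(\dim\Pic_{\cX_n/k}-h)=\dim\Pic_{\cX_n/k}.$$
Together with \eqref{eq-tangent}, this gives $\dim\Pic_{\cX_4/k}\leq\dim\Pic_{\cX_1/k}\leq h$.

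On the other hand, $\cX_2$ is defined in $\cX_4$ by an ideal of square zero isomorphic to $\cO_{\cX_2}$, and global units lift from $\cX_2$ to $\cX_4$ by \eqref{sss-trunc}. So the homomorphism $H^1(\cO_{\cX_2})\to\Pic_{\cX_4/k}$ is injective on $k$-points, and
$$\ell(T[\pi^2])\leq\dim\Pic_{\cX_4/k}\leq\ell(T[\pi]).$$
Thus $T[\pi^2]=T[\pi]$, which implies that $T=T[\pi]$.
\end{proof}

\subsection{The case of mixed characteristic}
\sss \label{sss-witt} Let $V$ be a $W(k)$-module of finite length. Writing $V$ as a sum of modules $W_n(k)$, we can view it as the group of $k$-points of an algebraic group of dimension $\ell(V)$. The points of this group in a perfect $k$-algebra $A$ are given by $V\otimes_{W(k)}W(A)$. The inclusion of a submodule $V'$ therefore defines a morphism between the perfections of the corresponding groups. It is injective on $k$-points, so that $V'$ is a constructible subset of $V$ of dimension $\ell(V')$.

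\begin{prop}\label{prop-mixed}
Assume that $K$ has characteristic zero and that $a=e/(p-1)$ is an integer. Then $T$ is killed by $\pi^{a+h}$, where $h=\ell(T[\pi])$.
\end{prop}
\begin{proof}
The power series $\exp(\pi^{a+1}y)$ and $\pi^{-a}\log(1+\pi^ay)$ have coefficients in $R$ that tend to zero. They define homomorphisms of sheaves
$$\varepsilon:\hO\to U_a,\qquad\lambda:U_a\to\hO$$
such that $\lambda\circ\varepsilon$ is multiplication by $\pi$, and $\lambda(U_{a+b})\subset\pi^b\hO$ for all $b\geq0$. Fix $b\geq1$ such that $\pi^bT=0$, and set $V=H^2(\cO_{\cX_b})$. Since $T$ is a direct summand of $H^2(\cX,\cO_\cX)$, we can view it as a submodule of $V$ by \eqref{sss-trunc}. Consider the homomorphism
$$\theta:\Pic(\cX_a)\to H^2(U_a/U_{a+b})\xrightarrow{\ \lambda\ }V,$$
where the first arrow is the connecting map.

The module $T$ is killed by a power of $p$. By Proposition \ref{prop-formal}, the map $T\to H^2(\hO^\times)$ induced by $\varepsilon$ has finite image; denote its kernel by $T_0$. For $x$ in $T_0$, the class $\varepsilon(x)\in H^2(U_a)$ comes from $\Pic(\cX_a)$. Applying $\lambda$, we see that $\pi x$ lies in the image of $\theta$.

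Since $a\leq e$, the scheme $\cX_a$ is defined over $k$. We write $P=\Pic^0_{\cX_a/k}$. The group $\theta(P(k))$ has finite index in the image of $\theta$, because $\Pic(\cX_a)/P(k)$ is finitely generated and $V$ has finite exponent. Thus $\pi T$ is covered by finitely many translates of $\theta(P(k))$.

We claim that $\theta(P(k))$ is a constructible subset of $V$ of dimension at most $\dim P$. Choose a quasi-finite surjective morphism $S\to P$, with $S$ affine of finite type over $k$, that is represented by a line bundle $\mathcal N$ on $\cX_a\times_kS$. Let $A$ be the perfection of $\cO(S)$. The ring $W(A)$ is flat over $W(k)$, and
$$\cX_a\times_{W(k)}W(A)=\cX_a\times_kA.$$
So the definition of $\theta$ makes sense after base change to $W(A)$, and it attaches to $\mathcal N$ an element of
$$H^2(\cX_b\times_{W(k)}W(A),\cO)=V\otimes_{W(k)}W(A).$$
By \eqref{sss-witt}, this is a morphism from $\Spec A$ to the algebraic group $V$. Its value at a point $t\in S(k)$ is $\theta(\mathcal N_t)$, by functoriality. It factors through a scheme that is finite over $S$, and the claim follows.

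Combining the claim with \eqref{sss-witt} and \eqref{eq-tangent}, we obtain
$$\ell(T)-h=\ell(\pi T)\leq\dim P\leq\ell(T[\pi^a])=\ell(T)-\ell(\pi^aT).$$
Hence $\pi^aT$ has length at most $h$, so that it is killed by $\pi^h$.
\end{proof}

\section{Vanishing theorems for regular models}
\subsection{Acyclic surfaces}
\sss \label{sss-resol} Let $\cX$ be a regular model of a surface. By embedded resolution for two-dimensional subschemes of regular excellent schemes \cite{CJS}, it can be turned into an $snc$-model by a sequence of blow-ups with regular centers in the special fiber. Such blow-ups do not change the cohomology of the structure sheaf. Regular models of smooth proper surfaces always exist, by resolution of singularities for excellent schemes of dimension three \cite[1.1]{CP}.

\begin{theorem}\label{thm-surf}
Let $X$ be an acyclic surface over $K$ such that $\Pic(X_{\overline K})$ has no $p$-torsion. Then for every regular model $\cX$ of $X$, we have
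$$H^i(\cX,\cO_\cX)=0\qquad\mbox{for all }i>0.$$
If $\cX$ is an $snc$-model, then $H^i(\cX,\cO_\cX(\lfloor\alpha\cX_k\rfloor))=0$ for all $i>0$ and all $\alpha$ in $\Q$.
\end{theorem}
\begin{proof}
By \eqref{sss-resol}, it suffices to prove the second statement. It is clear for $i>2$, and for $i=1$ it follows from \eqref{sss-gcd} and Proposition \ref{prop-H1}.

Choose an integer $d\geq\max\{4,2m\}$ prime to $p$, and let $\cY$ be the regular $R(d)$-model from Proposition \ref{prop-tame}. Then $H^1(\cY,\cO_\cY)=0$ by the case $i=1$, and $p$ lies in $s^4R(d)$. Thus we can apply Proposition \ref{prop-surf} over $R(d)$. It shows that $H^2(\cY,\cO_\cY)$ is killed by $s$. By Proposition \ref{prop-tame}, this means that the map
$$H^2(\cX,\cL_{j/d})\to H^2(\cX,\cL_{(j+1)/d})$$
is zero for every integer $j$.

We may assume that $\alpha$ lies in $(1/m)\Z$. For $j=\lceil d\alpha\rceil$, both $j/d$ and $(j+1)/d$ belong to $[\alpha,\alpha+1/m[$. The above map is then the identity on $H^2(\cX,\cL_\alpha)$, and this module vanishes.
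\end{proof}

\begin{cor}\label{cor-comp}
Let $X$ be as in Theorem \ref{thm-surf} and let $\cX$ be a regular model of $X$. Then $H^i(\cX_k,\cO_{\cX_k})=0$ for $i>0$, and every irreducible component of $\cX_{k,\red}$ is birational to a smooth projective surface of geometric genus zero.
\end{cor}
\begin{proof}
The first assertion follows from the long exact sequence for multiplication by $\pi$. For the second, we may assume that $\cX$ is an $snc$-model. The functor $H^2(\cX,\cdot)$ is right exact on coherent sheaves, so that $H^2(E_i,\cO_{E_i})$ is a quotient of $H^2(\cX,\cO_\cX)=0$.
\end{proof}

\begin{cor}\label{cor-global}
Let $B$ be a connected Dedekind scheme whose closed points have perfect residue fields of positive characteristic. Let $f:\cX\to B$ be a proper flat morphism with $\cX$ regular. Assume that the generic fiber is a smooth, geometrically connected acyclic surface, and that the order of the torsion subgroup of its geometric Picard group is invertible on $B$. Then $R^if_*\cO_\cX=0$ for all $i>0$.
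\end{cor}
\begin{proof}
By flat base change, we can replace $B$ by the completion of its strict henselization at a closed point. The local rings of $\cX$ along the special fiber remain regular under this operation, so $\cX$ remains regular by properness. Now apply Theorem \ref{thm-surf}.
\end{proof}

\subsection{A bound in arbitrary dimension}
\begin{theorem}\label{thm-bound}
Assume that $K$ has characteristic zero and that $\Pic(X_{\overline K})$ has no $p$-torsion. Let $\cX$ be an $snc$-model of $X$, with $\cX_k=\sum_{i\in I}N_iE_i$, and suppose that at least one $N_i$ is prime to $p$.
\begin{enumerate}
\item\label{it-1} For every $\alpha$ in $\Q$, the torsion submodule of $H^2(\cX,\cL_\alpha)$ maps to zero in $H^2(\cX,\cL_{\alpha+e/(p-1)})$.
\item\label{it-2} The torsion submodule of $H^2(\cX,\cO_\cX)$ is killed by $\pi^{\lceil e/(p-1)\rceil}$, and in particular by $p$.
\item\label{it-3} If $eN_i<p-1$ for all $i$, then $H^2(\cX,\cO_\cX)$ is free and $H^1(\cX_k,\cO_{\cX_k})=0$.
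\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{it-1} Let $d\geq m$ be prime to $p$ and divisible by $p-1$. Let $\cY$ be as in Proposition \ref{prop-tame}, and denote by $T$ the torsion submodule of $H^2(\cY,\cO_\cY)$. Then $T[s]$ is the direct sum, over $0\leq j<d$, of the kernels of the maps
$$H^2(\cX,\cL_{j/d})\to H^2(\cX,\cL_{(j+1)/d}).$$
The interval $]j/d,(j+1)/d]$ contains at most one element $\beta$ of $(1/m)\Z$. The kernel is zero if there is no such element, and it is a quotient of $H^1(\cX,\cJ_\beta)$ otherwise. Thus $\ell(T[s])$ is at most
$$h=\sum_{n=1}^{m}\dim_kH^1(\cX,\cJ_{n/m}),$$
which does not depend on $d$.

We have $H^1(\cY,\cO_\cY)=0$ by Propositions \ref{prop-H1} and \ref{prop-tame}. The absolute ramification index of $R(d)$ is $de$, so Proposition \ref{prop-mixed} shows that $T$ is killed by $s^{h+de/(p-1)}$. By Proposition \ref{prop-tame}, every torsion element of $H^2(\cX,\cL_\alpha)$ therefore maps to zero in $H^2(\cX,\cL_{\gamma_d})$, where
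$$\gamma_d=\frac{\lceil d\alpha\rceil+h}{d}+\frac{e}{p-1}.$$
As $d$ grows, $\gamma_d$ tends to $\alpha+e/(p-1)$ from above. For large $d$ we have $\cL_{\gamma_d}=\cL_{\alpha+e/(p-1)}$, by \eqref{sss-L}.

\eqref{it-2} For every integer $n\geq0$, the inclusion $\cL_0\to\cL_n$ can be identified with multiplication by $\pi^n$ on $\cO_\cX$. So it suffices to take $\alpha=0$ in \eqref{it-1}.

\eqref{it-3} The assumption implies that $\cL_{e/(p-1)}=\cO_\cX$, so that $H^2(\cX,\cO_\cX)$ has no torsion by \eqref{it-1}. Since $H^1(\cX,\cO_\cX)=0$, we also get $H^1(\cX_k,\cO_{\cX_k})=0$.
\end{proof}

\subsection{The specialization index}
\sss Let $\cX$ be an $snc$-model of $X$. For every non-empty subset $J$ of $I$, we set $E_J=\bigcap_{j\in J}E_j$ and $N_J=\gcd\{N_j\,|\,j\in J\}$. The specialization index $\iota_{\mathrm{sp}}(X)$ is defined in \cite{KN} in terms of zero cycles on $X$ whose support specializes to a single point of a model. It is shown there that
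$$\iota_{\mathrm{sp}}(X)=\min\{N_J\,|\,\emptyset\neq J\subset I,\ E_J\neq\emptyset\}.$$
In residue characteristic zero, Kesteloot and Nicaise use a fixed point formula for the monodromy action. The following lemma takes the place of that formula. It remains valid when $p$ divides some of the multiplicities.

\begin{lemma}\label{lemm-fourier}
Let $\zeta$ be a primitive complex $m$-th root of unity. If $\iota_{\mathrm{sp}}(X)>1$, then
$$\sum_{n\in\Z/m\Z}\chi(\cJ_{n/m})\,\zeta^n=0.$$
\end{lemma}
\begin{proof}
Write $\alpha=n/m$. The components indexed by $J$ all occur in $D_\alpha$ if and only if $\alpha N_J$ is an integer. The Mayer--Vietoris resolution of $\cO_{D_\alpha}$ thus gives
$$\chi(\cJ_\alpha)=\sum_{\emptyset\neq J\subset I,\ \alpha N_J\in\Z}(-1)^{|J|-1}\chi(E_J,\cL_\alpha|_{E_J}).$$
Denote by $\{\cdot\}$ the fractional part. Since $\cX_k$ is principal, the first Chern class of $\cL_\alpha|_{E_J}$ is equal to $-\sum_i\{\alpha N_i\}\,c_1(\cO_\cX(E_i)|_{E_J})$ in the Chow ring with rational coefficients. By the Riemann--Roch theorem on the smooth proper scheme $E_J$, we have
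$$\chi(E_J,\cL_\alpha|_{E_J})=\sum_{u\in\mathbb N^I}c_{J,u}\prod_{i\,:\,u_i>0}\{\alpha N_i\}^{u_i}.$$
Here the sum is finite, and $c_{J,u}$ is a rational multiple of the degree of
$$\mathrm{td}(E_J)\prod_ic_1(\cO_\cX(E_i)|_{E_J})^{u_i}.$$
It does not depend on $\alpha$. If we set $J'=J\cup\{i\,|\,u_i>0\}$, then $c_{J,u}=0$ unless $E_{J'}$ is non-empty.

Fix $J$ and $u$ such that $E_{J'}\neq\emptyset$. Both the condition $\alpha N_J\in\Z$ and the monomial $\prod\{\alpha N_i\}^{u_i}$ are unchanged when we add $1/N_{J'}$ to $\alpha$. This operation multiplies $\zeta^n$ by $\zeta^{m/N_{J'}}$, which is different from one because $N_{J'}>1$. So the pair $(J,u)$ contributes zero to the sum in the statement.
\end{proof}

\begin{theorem}\label{thm-index}
Let $X$ be an acyclic surface over $K$ such that $\Pic(X_{\overline K})$ has no $p$-torsion. Then $\iota_{\mathrm{sp}}(X)=1$.
\end{theorem}
\begin{proof}
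By \eqref{sss-resol}, we can choose an $snc$-model $\cX$. Theorem \ref{thm-surf} implies that the sheaves $\cJ_\alpha$ have no higher cohomology. We saw in the proof of Proposition \ref{prop-H1} that $H^0(\cX,\cJ_\alpha)$ has dimension one if $\alpha$ is an integer, and vanishes otherwise. Hence the sum in Lemma \ref{lemm-fourier} is equal to one.
\end{proof}

\subsection{Examples}
\sss Every geometrically rational surface satisfies the hypotheses of Theorem \ref{thm-surf}, for all $p$. For instance, no component of the special fiber of a regular model of a smooth cubic surface is birational to a $K3$ surface, even though there are unirational $K3$ surfaces in characteristics $2$ and $3$. Likewise, let $f:Y\to B$ be a morphism from a smooth projective threefold onto a smooth curve over a perfect field of characteristic $p$. If the generic fiber is smooth and geometrically rational, then $Rf_*\cO_Y=\cO_B$ by Corollary \ref{cor-global}.

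\sss Theorems \ref{thm-surf} and \ref{thm-index} apply to Enriques surfaces if $p\neq2$. When $K$ has characteristic zero, they apply for all $p$ to geometrically simply connected surfaces with $p_g=0$, such as Dolgachev surfaces and Barlow surfaces.

The condition on the Picard group in Theorem \ref{thm-surf} cannot be dropped. For $p=2$, there are smooth models of Enriques surfaces in characteristic zero whose special fiber is a non-classical Enriques surface \cite{Li}. Such a fiber has $H^2(\cX_k,\cO_{\cX_k})\neq0$, so that $H^2(\cX,\cO_\cX)\neq0$.

\sss Suppose that $K$ has characteristic zero. By \eqref{sss-gcd}, the condition in Theorem \ref{thm-bound} that some $N_i$ is prime to $p$ is automatic when $p$ does not divide $\chi(X,\cO_X)$. If $X$ is rationally connected, then it is acyclic and geometrically simply connected, so $H^2(\cX,\cO_\cX)$ is killed by $p$ for every $snc$-model $\cX$. If $X$ is a $K3$ surface and $p$ is odd, then by \eqref{sss-resol} the torsion in $H^2(\cX,\cO_\cX)$ is killed by $\pi^{\lceil e/(p-1)\rceil}$ for every regular model $\cX$.

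\end{document}
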